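\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\LL}{\mathbb L}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\Proof}{\noindent{\sc Proof}\hspace{0.2in}}
\newcommand{\done}[1]{\hfill$\square_{\rm #1}$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\title{The Optimal Infinitary Logic for Abstract Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
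We prove in ZFC that $\LL_{(2^\kappa)^+,\kappa^+}$ is the least logic $\LL_{\lambda,\mu}$ in which every abstract elementary class (a.e.c.) with LST number $\kappa$ can be axiomatized in its own vocabulary. For each $\alpha<(2^\kappa)^+$, some such class has no axiomatization of quantifier rank $\le\alpha$, even in $\LL_{\infty,\infty}$. When $\cf(\kappa)=\omega$ we go below this logic: two quantifier blocks of length $\kappa$ are enough. When $\kappa$ is regular and uncountable, such blocks have to be nested to depths cofinal in $(2^\kappa)^+$.
\end{abstract}

\section*{Introduction}

Let $\cK$ be an abstract elementary class (a.e.c.) in a vocabulary $\tau$, and let $\kappa\ge LST(\cK)+|\tau|$. Call a block of quantifiers \emph{long} if it binds at least $\kappa$ variables. This paper has three aims:
\begin{itemize}
\item To recover both $\cK$ and $\prec_\cK$ from one formula of $\LL_{(2^\kappa)^+,\kappa^+}(\tau)$.
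\item To show that this logic is \emph{optimal} in the length of its conjunctions, in the length of its quantifiers and in quantifier rank.
\item To show that an axiomatization needs only \emph{two} long blocks when $\cf(\kappa)=\omega$, and that nothing of the kind is true for regular uncountable $\kappa$.
\end{itemize}

The upper bounds rest on an ordinal, the \textbf{rank} of $\cK$. It measures for how long two $\prec_\cK$-chains can be interleaved when their first terms are not related by $\prec_\cK$. The lower bounds come from classes of well-founded games, ordered so that extensions preserve the winner of every position.

Shelah's Presentation Theorem~\cite{Sh88} describes an a.e.c. in an expanded vocabulary. In the original vocabulary, Kueker~\cite{Ku} proved closure under $\LL_{\infty,\kappa^+}$-equivalence and obtained axiomatizations under additional hypotheses. Shelah and Villaveces~\cite{SV} then axiomatized every a.e.c. in $\LL_{\beth_2(\kappa)^{+++},\kappa^+}$, and left open the problem of the minimal logic. Leung~\cite{Le} lowered the first index to $(2^\kappa)^+$, and further when there are few pairs of models of size $\kappa$, but his sentence uses a game quantifier of length $\omega\cdot\omega$. The author recalls that Villaveces has announced in lectures, as joint work with Shelah, the bound $(2^\kappa)^+$ without games, but knows of no written proof. No priority is claimed for that bound by itself. The need for the second index $\kappa^+$ is known (see~\cite{Ku,He}). The main contributions here are the two-block form of the axiom and the matching lower bounds.

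Several ideas are borrowed. Interleaving two chains and applying coherence is the central step of~\cite{SV} and~\cite{Le}, and our formulas are modelled on those of~\cite{SV}. Ranks replace the partition theorem used there, as in Vaught's approximations of game formulas~\cite{Va}. The examples in Section~\ref{sec:lower} adapt the familiar back-and-forth trees (compare~\cite{AK}) and use an example of Morley.

Here are the main results. The \emph{long depth} of a formula is defined like its quantifier rank, counting only long blocks.

\begin{theorem*}[Theorems~\ref{upper} and~\ref{TV}]
\textbf{(Axiomatization by one formula.)}
There is a formula $\theta(\bar x)$ of $\LL_{(2^\kappa)^+,\kappa^+}(\tau)$ such that $\cK$ is the class of models of
\[ \forall\bar z\,\exists\bar x\,[\bar z\subseteq\bar x\wedge\theta(\bar x)], \]
and $\prec_\cK$ is the relation of being a substructure that is elementary for $\theta$. If $\cf(\kappa)=\omega$, then $\theta$ can be chosen with no long block.
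\end{theorem*}

Thus for $\kappa=\aleph_0$ every quantifier after the first two blocks is an ordinary one.

\begin{theorem*}[Main point of Theorem~\ref{lower}]
\textbf{(Optimality.)}
For every infinite $\kappa$ and every $\alpha<(2^\kappa)^+$ there is an a.e.c. with LST number $\kappa$, in a finite vocabulary, that is not axiomatized by any set of $\LL_{\infty,\infty}$-sentences of quantifier rank $\le\alpha$. If $\kappa$ is regular and uncountable, the same holds with long depth in place of quantifier rank.
\end{theorem*}

The last section compares these results with Leung's finer bound, with Shelah's logic $L^1_\mu$ and with $\aleph_1$-a.e.c.'s, and says what remains open.

\section{Ranks and formulas for a.e.c.'s}

Until the end of Section~\ref{sec:strong}, $\cK$, $\tau$ and $\kappa$ are as above, and $\prec$ stands for $\prec_\cK$. Structures are nonempty. Recall the \emph{coherence} axiom: if $A\subseteq B$, $A\prec C$ and $B\prec C$, then $A\prec B$. We use the union axioms in their directed form~\cite[I.1.16]{ShBook}: if $\cG\subseteq\cK$ is $\prec$-directed, then $\bigcup\cG\in\cK$, every member of $\cG$ is $\prec\bigcup\cG$, and $\bigcup\cG\prec N$ whenever every member of $\cG$ is $\prec N$.

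\begin{notation}\mbox{}
\begin{itemize}
\item \emph{Small} means of cardinality $\le\kappa$.
\item Tuples $\bar x,\bar y,\bar z$ have length $\kappa$ unless we say otherwise. A tuple \emph{enumerates} its range, and repetitions are allowed.
\item $\bar z\subseteq\bar x$ abbreviates $\bigwedge_{i<\kappa}\bigvee_{j<\kappa}z_i=x_j$.
\item A block of quantifiers adds one to the quantifier rank. A formula with no long block may still have $\kappa$ free variables.
\end{itemize}
\end{notation}

\subsection{The rank of an a.e.c.}

A \textbf{bad pair} is a pair $(A,B)$ of small members of $\cK$ with $A\subseteq B$ and $A\not\prec B$. Bad pairs have at most $2^\kappa$ isomorphism types. For two such types, say that $q$ \emph{follows} $p$ if there are $A\subseteq B\subseteq C$ such that $(A,B)$ has type $p$, $(B,C)$ has type $q$, and $A\prec C$.

\begin{claim}\label{wf}
There is no sequence $\langle p_n\mid n<\omega\rangle$ in which each $p_{n+1}$ follows $p_n$.
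\end{claim}

\Proof Suppose there is one, and let $(A_0,A_1)$ have type $p_0$. Given $(A_n,A_{n+1})$ of type $p_n$, take $A\subseteq B\subseteq C$ witnessing that $p_{n+1}$ follows $p_n$. Extend an isomorphism $(A,B)\to(A_n,A_{n+1})$ to an isomorphism of $C$ onto some $A_{n+2}\supseteq A_{n+1}$. Then $A_n\prec A_{n+2}$, and $(A_{n+1},A_{n+2})$ has type $p_{n+1}$.

The even terms and the odd terms form two $\prec$-chains with the same union $U$. So $A_0\prec U$ and $A_1\prec U$. Coherence gives $A_0\prec A_1$, a contradiction.
\done{Claim~\ref{wf}}

We may therefore define
\[ \rk(p)=\sup\{\rk(q)+1\mid q\text{ follows }p\},\qquad \rho=\sup_p\,(\rk(p)+1). \]
We call $\rho$ the \textbf{rank} of $\cK$, and write $\rk(A,B)$ for the rank of the type of $(A,B)$. The values of $\rk$ form an initial segment of the ordinals, so $\rho<(2^\kappa)^+$.

\subsection{Formulas attached to the rank}

For small $A\prec B$, enumerated by $\bar a$ and $\bar b$, form the conjunction of all atomic and negated atomic formulas that $(\bar a,\bar b)$ satisfies in $B$. Let $\sigma(\bar x,\bar y)$ be the disjunction of these conjunctions, of which there are at most $2^\kappa$. In any $\tau$-structure, $\sigma$ says that $\bar x$ and $\bar y$ enumerate substructures $A$ and $B$ with $A\prec B$.

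By induction on $\gamma<(2^\kappa)^+$, renaming bound variables as needed, let
\[ \theta_\gamma(\bar x):=\ \sigma(\bar x,\bar x)\wedge\bigwedge_{\beta<\gamma}\forall\bar z\,\exists\bar y\,\big[\bar z\subseteq\bar y\wedge\sigma(\bar x,\bar y)\wedge\theta_\beta(\bar y)\big]. \]
These formulas lie in $\LL_{(2^\kappa)^+,\kappa^+}(\tau)$, and $\theta_\gamma$ implies $\theta_\beta$ for $\beta<\gamma$. Their truth depends only on the range of $\bar x$, so we may speak of a small substructure satisfying $\theta_\gamma$.

\subsection{Formulas without long blocks}\label{sub:short}

In this subsection $\cf(\kappa)=\omega$. Let $\cS$ be the set of small members of $\cK$ whose universe is a subset of $\kappa^+$. Then $|\cS|\le2^\kappa$. Write each $B\in\cS$ as an increasing union of sets $B^{(k)}$, $k<\omega$, of size $<\kappa$.

Let $\cT$ be the tree of sequences $\langle(A_k,B_k,g_k)\mid k\le n\rangle$, $n<\omega$, such that:
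\begin{enumerate}
\item $A_0\prec\dots\prec A_n$ and $B_0\prec\dots\prec B_n$ are in $\cS$;
\item $g_k$ is a partial map from $A_k$ to $B_k$ preserving atomic formulas and their negations, and $g_0\subseteq\dots\subseteq g_n$;
\item $\dom g_0=A_0$ and $g_0[A_0]\not\prec B_0$;
\item for even $k<n$, $\dom g_{k+1}\supseteq\bigcup_{j\le k}A_j^{(k)}$, and for odd $k<n$, $\ran g_{k+1}\supseteq\bigcup_{j\le k}B_j^{(k)}$.
\end{enumerate}

\begin{claim}\label{wf2}
$\cT$ has no infinite branch.
\end{claim}

\Proof Along an infinite branch, $\bigcup_kg_k$ is an isomorphism of $\bigcup_kA_k$ onto $U=\bigcup_kB_k$, by (2) and (4). Hence $g_0[A_0]\prec U$. Also $B_0\prec U$, so coherence contradicts (3).
\done{Claim~\ref{wf2}}

Give the nodes of $\cT$ their usual ranks. As $|\cT|\le2^\kappa$, some $\rho^*<(2^\kappa)^+$ exceeds all of these ranks.

For $B\in\cS$ and $u\subseteq B$, let $\bar y_u=\langle y_a\mid a\in u\rangle$. Let $\Delta_{B,u}(\bar y_u)$ be the conjunction of the atomic and negated atomic formulas that the elements of $u$ satisfy in $B$. By induction on $\gamma<(2^\kappa)^+$, let $\varphi_{B,u,\gamma}(\bar y_u)$ be the conjunction of $\Delta_{B,u}$ with all the formulas
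\begin{equation}\label{eq:step}
\forall\langle z_i\mid i<\xi\rangle\bigvee_{(B',u')}\exists\bar y_{u'\setminus u}\Big[\varphi_{B',u',\beta}(\bar y_{u'})\wedge\bigwedge_{i<\xi}\bigvee_{a\in u'}z_i=y_a\Big].
\end{equation}
There is one such formula for each $\beta<\gamma$, each $\xi<\kappa$ and each $v\subseteq B$ of size $<\kappa$. The disjunction ranges over the pairs with
\[ B\prec B'\in\cS,\qquad u\cup v\subseteq u'\subseteq B',\qquad |u'\setminus u|<\kappa. \]

Finally, let $\theta^*(\bar x)$ say: for some $B\in\cS$ and some surjection $e:\kappa\to B$, the rule $y_{e(i)}\mapsto x_i$ is well defined and satisfies $\varphi_{B,B,\rho^*}$. This is a disjunction of at most $2^\kappa$ formulas, each obtained from some $\varphi_{B,B,\rho^*}$ by substituting variables and adding equalities. So $\theta^*$ lies in $\LL_{(2^\kappa)^+,\kappa^+}(\tau)$ and has no long block.

\section{Axiomatizing $\cK$ by a test formula}

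For a formula $\theta(\bar x)$, let $\psi_\theta$ be the sentence $\forall\bar z\,\exists\bar x\,[\bar z\subseteq\bar x\wedge\theta(\bar x)]$.

\begin{theorem}\label{upper}
There is $\theta\in\LL_{(2^\kappa)^+,\kappa^+}(\tau)$ with $\cK=\Mod(\psi_\theta)$. If $\cf(\kappa)=\omega$, then $\theta$ can be chosen with no long block.
\end{theorem}

Call $\theta(\bar x)$ a \textbf{test formula} if it has the following two properties.
\begin{description}
\item[(T1)] If $M\in\cK$ and $\bar a$ enumerates some $A\prec M$, then $M\models\theta[\bar a]$.
\item[(T2)] In any $\tau$-structure, each tuple satisfying $\theta$ enumerates a substructure that belongs to $\cK$. If $A\subseteq B$ are two substructures so enumerated, then $A\prec B$.
\end{description}

\begin{claim}\label{test}
If $\theta$ is a test formula, then $\cK=\Mod(\psi_\theta)$. Moreover, for $M\in\cK$ we have $M\models\theta[\bar a]$ if and only if $\bar a$ enumerates some $A\prec M$.
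\end{claim}

\Proof Members of $\cK$ satisfy $\psi_\theta$ by (T1) and the LST axiom. Suppose $M\models\psi_\theta$, and let $\cG$ be the family of substructures enumerated by tuples that satisfy $\theta$ in $M$. Every small subset of $M$ is contained in a member of $\cG$. So $\cG$ is $\subseteq$-directed with union $M$, and by (T2) it is $\prec$-directed. Hence $M\in\cK$, and every member of $\cG$ is $\prec M$. Together with (T1), this also proves the last assertion.
\done{Claim~\ref{test}}

\begin{claim}\label{test1}
$\theta_\rho$ is a test formula.
\end{claim}

\Proof For (T1), let $M\in\cK$. We show by induction on $\gamma$ that every small $A\prec M$ satisfies $\theta_\gamma$. Given $\beta<\gamma$ and a small $Z\subseteq M$, choose a small $C\prec M$ containing $A\cup Z$. Then $A\prec C$ by coherence, and $C$ satisfies $\theta_\beta$ by the induction hypothesis.

For (T2), let $M$ be any $\tau$-structure. The first requirement follows from the conjunct $\sigma(\bar x,\bar x)$. For the second, we prove by induction on $\gamma$:
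\begin{quote}
if $(A,B)$ is a bad pair of substructures of $M$, both satisfying $\theta_\gamma$ in $M$, then $\rk(A,B)\ge\gamma$.
\end{quote}
Let $\beta<\gamma$. Apply $\theta_\gamma$ to $A$, with $\bar z$ enumerating $B$. This gives a small $C\supseteq B$ that satisfies $\theta_\beta$, with $A\prec C$. If $B\prec C$, coherence would give $A\prec B$. So $(B,C)$ is bad, and its type follows that of $(A,B)$. Both $B$ and $C$ satisfy $\theta_\beta$, so $\rk(A,B)>\rk(B,C)\ge\beta$. This completes the induction. Since no bad pair has rank $\ge\rho$, (T2) follows.
\done{Claim~\ref{test1}}

\begin{claim}\label{test2}
If $\cf(\kappa)=\omega$, then $\theta^*$ is a test formula.
\end{claim}

\Proof We regard assignments to $\bar y_u$ as maps with domain $u$.

For (T1), let $M\in\cK$. It is enough to show, by induction on $\gamma$, that $M\models\varphi_{B,u,\gamma}[f\restriction u]$ whenever $B\in\cS$, $u\subseteq B$ and $f:B\to M$ is a $\prec$-embedding. Clearly $\Delta_{B,u}$ holds. To verify~(\ref{eq:step}), let $\beta$, $v$ and elements $c_i\in M$ ($i<\xi$) be given. Choose a small $C\prec M$ containing $f[B]$ and the $c_i$. By coherence $f[B]\prec C$, so $f$ extends to an isomorphism $f':B'\to C$ with $B\prec B'\in\cS$. Let $u'$ consist of $u\cup v$ and the preimages of the $c_i$. By the induction hypothesis, $f'\restriction u'$ is a witness.

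For (T2), let $M$ be any $\tau$-structure. We prove by induction on $\gamma$:
\begin{quote}
if $t=\langle(A_k,B_k,g_k)\mid k\le n\rangle\in\cT$, and $g_n=q^{-1}\circ p$ for some $p$ and $q$ with $M\models\varphi_{A_n,u,\gamma}[p]$ and $M\models\varphi_{B_n,w,\gamma}[q]$, then $t$ has rank $\ge\gamma$.
\end{quote}
Here $q^{-1}\circ p$ is defined on those $a\in u$ with $p(a)\in\ran q$.

Let $\beta<\gamma$, and suppose $n$ is even. The set $D=\bigcup_{j\le n}A_j^{(n)}$ has size $<\kappa$. Apply~(\ref{eq:step}) to $p$, with $v=D$ and $\xi=0$. We get $A'\succ A_n$ and $p'\supseteq p$ satisfying some $\varphi_{A',u',\beta}$, with $D\subseteq u'$. Next apply~(\ref{eq:step}) to $q$, with $v=\emptyset$ and with the $z_i$ listing $p'[D]$. We get $B'\succ B_n$ and $q'\supseteq q$ satisfying some $\varphi_{B',w',\beta}$, with $p'[D]\subseteq\ran q'$.

Both $p'$ and $q'$ preserve atomic formulas and their negations, hence so does $g'=(q')^{-1}\circ p'$. Also $g'\supseteq g_n$ and $D\subseteq\dom g'$. So adding $(A',B',g')$ to $t$ gives a node of $\cT$, of rank $\ge\beta$ by the induction hypothesis. For odd $n$, exchange the roles of the two sides. This completes the induction.

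Now let $p$ and $q$ satisfy $\varphi_{A,A,\rho^*}$ and $\varphi_{B,B,\rho^*}$ in $M$. They are embeddings, so their images are substructures belonging to $\cK$. If $p[A]\subseteq q[B]$ and $p[A]\not\prec q[B]$, then $\langle(A,B,q^{-1}\circ p)\rangle$ is a node of $\cT$ of rank $\ge\rho^*$. This contradicts the choice of $\rho^*$.
\done{Claim~\ref{test2}}

Theorem~\ref{upper} follows from Claims~\ref{test}, \ref{test1} and~\ref{test2}.
\done{Theorem~\ref{upper}}

\section{Defining the strong embeddings}\label{sec:strong}

A test formula also determines the order of the class. Clause (C) below simplifies the Tarski--Vaught criterion of~\cite[Theorem 3.1]{SV}. By Claim~\ref{test2}, when $\cf(\kappa)=\omega$ it can be applied to a formula with no long block.

\begin{theorem}\label{TV}
Let $\theta$ be a test formula, let $M_2\in\cK$, and let $M_1$ be a substructure of $M_2$. The following are equivalent:
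\begin{enumerate}[label=(\Alph*)]
\item $M_1\prec M_2$;
\item $M_1\in\cK$, and $M_1\models\theta[\bar a]\Leftrightarrow M_2\models\theta[\bar a]$ for every $\bar a\in{}^\kappa M_1$;
\item every small subset of $M_1$ lies in the range of some $\bar a\in{}^\kappa M_1$ with $M_2\models\theta[\bar a]$.
\end{enumerate}
\end{theorem}

\Proof \underline{(A)$\Rightarrow$(B)}: for $A\subseteq M_1$, transitivity and coherence give $A\prec M_1\Leftrightarrow A\prec M_2$. Now apply Claim~\ref{test}.

\noindent\underline{(B)$\Rightarrow$(C)}: this holds because $M_1\models\psi_\theta$.

\noindent\underline{(C)$\Rightarrow$(A)}: by Claim~\ref{test}, the small $A\prec M_2$ contained in $M_1$ form a $\subseteq$-directed family with union $M_1$. By coherence the family is $\prec$-directed, so $M_1\prec M_2$.
\done{Theorem~\ref{TV}}

\section{Optimality of the logic}\label{sec:lower}

\begin{theorem}\label{lower}
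Let $\kappa$ be infinite and $\alpha<(2^\kappa)^+$. There is an a.e.c. $\cK$ in a finite relational vocabulary, with $LST(\cK)=\kappa$, amalgamation, joint embedding and no maximal models, such that:
\begin{enumerate}[label=(\Alph*)]
\item no set of $\LL_{\infty,\infty}$-sentences of quantifier rank $\le\alpha$ axiomatizes $\cK$;
\item if $\kappa$ is regular and uncountable, no set of $\LL_{\infty,\infty}$-sentences of long depth $\le\alpha$ axiomatizes $\cK$;
\item $\cK$ is not closed under $\LL_{\infty,\kappa}$-equivalence.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\lambda\ge\mu$ be infinite cardinals with $\lambda$ regular. Every a.e.c. with LST number $\kappa$ is axiomatized by a sentence of $\LL_{\lambda,\mu}$ if and only if $\lambda>2^\kappa$ and $\mu>\kappa$. The same holds for sets of sentences.
\end{corollary}

Indeed, the formulas of $\LL_{\lambda,\mu}$ have quantifier rank $<\lambda$, so Theorem~\ref{upper} and the case $\alpha=2^\kappa$ of Theorem~\ref{lower} give the corollary. The rest of this section proves Theorem~\ref{lower}.

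\subsection{Two relations that are hard to tell apart}

Let $\mm=\kappa$ if $\kappa$ is regular and uncountable, and $\mm=1$ otherwise. The \emph{depth} of a formula is its quantifier rank counting only blocks of at least $\mm$ variables. Depth never exceeds quantifier rank, so (A) and (B) both follow if no set of sentences of depth $\le\alpha$ axiomatizes $\cK$.

\begin{claim}\label{gadget}
There are non-isomorphic binary relations $G^0,G^1$ on a small set $X$, and a family $\cF$ of partial isomorphisms from $(X,G^0)$ to $(X,G^1)$, such that:
\begin{enumerate}
\item $\emptyset\in\cF$, and every $f\in\cF$ extends to a permutation of $X$;
\item if $f\in\cF$ and $Y\subseteq X$ has size $<\mm$, then $f$ has an extension in $\cF$ with $Y$ in its domain, and one with $Y$ in its range.
\end{enumerate}
\end{claim}

\Proof If $\mm=1$, take a one-point set $X$, with $G^0=\emptyset$, $G^1=X^2$ and $\cF=\{\emptyset\}$.

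For $\mm=\kappa$ we use a version of Morley's example (see~\cite{Ch,NS}). Build a tree $G^0$ from a root in $\omega$ stages. At each stage, attach above every node created at the previous stage $\kappa$ disjoint chains of each order type $\beta$, $0<\beta<\kappa$. Build $G^1$ in the same way, but at the first stage attach one more chain $\langle c_\beta\mid\beta<\kappa\rangle$. Both trees have size $\kappa$, and we identify their universes with $X=\kappa$. A linearly ordered subset of $G^0$ meets at most one attached chain from each stage, so it has size $<\kappa$. Hence $G^0\not\cong G^1$.

Let $G^1_\beta$ be $G^1$ with all nodes $\ge c_{\beta+1}$ removed. Then $G^1_\beta\cong G^0$. Let $\cF$ consist of the maps of size $<\kappa$ that extend to an isomorphism $h:G^0\to G^1_\beta$ for some $\beta$. Clause (1) and the first half of (2) are clear.

For the second half, let $f\subseteq h$ be as above. By regularity, $Y\subseteq G^1_{\beta'}$ for some $\beta'>\beta$. The tree $G^1_{\beta'}$ is $G^1_\beta$ with one more chain attached above $c_\beta$, carrying the usual later stages. There are already $\kappa$ such chains of the same order type, and fewer than $\kappa$ of them carry a point of $\ran f$. So some isomorphism $G^1_\beta\to G^1_{\beta'}$ fixes $\ran f$ pointwise. Compose it with $h$ and restrict.
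\done{Claim~\ref{gadget}}

\subsection{A class of games}

Assign distinct subsets of $\kappa$, as codes, to the ordinals $\le\alpha+1$. This is the one place where $\alpha<(2^\kappa)^+$ is used. A \textbf{board} is a structure divided by unary predicates into two sets $P$ and $Q$, a set of \emph{positions}, a set of \emph{bundles} and a set of \emph{points}, with relations as follows.
\begin{itemize}
\item $P$ is ordered in type $\kappa$. The set $Q$ has size $\kappa$ and takes part in no other relation.
\item A binary relation attaches to each position a subset of $P$ which codes an ordinal $\le\alpha+1$, the \emph{label} of the position.
\item Each bundle is \emph{owned} by exactly one position. Each point belongs to exactly one bundle, and the set $X_b$ of points of a bundle $b$ has size $|X|$.
\item A position may \emph{hang} at one pair $(x,y)\in X_b^2$, for one bundle $b$. Its label is then smaller than the label of the owner of $b$. A position that hangs nowhere is a \emph{top} position.
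\end{itemize}
An element lies \emph{below} a position or a pair if it is reached from there by repeatedly passing to owned bundles, their points, and positions hanging at those points.

By recursion on labels, we give every position a \emph{status}, winning or losing, and every bundle $b$ a relation $H_b$:
\begin{itemize}
\item $(x,y)\in H_b$ if and only if some losing position hangs at $(x,y)$;
\item a position is winning if and only if it owns a bundle $b$ with $(X_b,H_b)\cong(X,G^1)$.
\end{itemize}
For $\mm=1$ this is the usual rule that a position is winning when there is a move to a losing one.

A substructure of a board is \emph{closed} if it contains $P\cup Q$, the owner and the points of each of its bundles, the bundle of each of its points, and the pair at which each of its positions hangs. A closed substructure is a board. Write $A\prec B$ if $A$ is closed in $B$, and the statuses and relations $H_b$ computed in $A$ agree with those computed in $B$. Let $\cK$ be the class of boards all of whose top positions are winning, ordered by $\prec$.

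\begin{claim}\label{isaec}
$\cK$ is an a.e.c. with LST number $\kappa$, amalgamation, joint embedding and no maximal models.
\end{claim}

\Proof Invariance under isomorphism, transitivity and coherence are immediate.

For the LST axiom, enlarge a given subset of $B\in\cK$, in $\omega$ steps, to a closed $A$ that contains witnesses. That is, for each position of $A$ that is winning in $B$, put in one bundle showing this. For each bundle $b$ of $A$ and each pair in $H_b$, as computed in $B$, put in one position hanging there that is losing in $B$. Each element calls for at most $\kappa$ new ones. By induction on labels, $A\prec B$, and so $A\in\cK$. All boards have size $\ge\kappa$, so $LST(\cK)=\kappa$.

Suppose that a board $N$ is a union of closed substructures, any two of which agree on the statuses and the relations $H_b$ of their common elements. These common values satisfy the defining recursion in $N$, since a witness lies in one of the substructures together with the element it is a witness for. So each of the substructures is $\prec N$.

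Applied to the union of a $\prec$-chain, this remark gives the union axioms. Applied to the union of two $\prec$-extensions of $A$ that are disjoint over $A$, it gives amalgamation. The board $P\cup Q$ has a $\prec$-embedding into every member of $\cK$, so joint embedding follows. Finally, any member of $\cK$ can be extended by a new winning top position, such as $W_{1,0}$ below.
\done{Claim~\ref{isaec}}

\subsection{Boards that agree up to a given depth}

Fix an infinite cardinal $\nu$. In this subsection formulas are in $\LL_{\infty,\nu}$, so blocks and lists of free variables have length $<\nu$. By recursion on $\delta\le\alpha+1$ we define the following objects, each with everything that lies below it.
\begin{itemize}
\item $L_\delta$ is a position of label $\delta$ that owns $\nu$ copies of $B^0_\varepsilon$ for each $\varepsilon<\delta$.
\item $W_{\delta,\varepsilon}$, for $\varepsilon<\delta$, is $L_\delta$ with one more bundle, a copy of $B^1_\varepsilon$.
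\item $B^\ell_\delta$, for $\ell=0,1$, is a bundle with set of points $X$. At every pair there hang $\nu$ copies of $W_{\delta,\varepsilon}$ for each $\varepsilon<\delta$. At every pair in $G^\ell$ there hangs, in addition, one copy of $L_\delta$.
\end{itemize}
By induction, $L_\delta$ is losing, $W_{\delta,\varepsilon}$ is winning, and the relation $H_b$ of $B^\ell_\delta$ is $G^\ell$. What lies below a pair of $B^\ell_\delta$ depends only on whether the pair is in $G^\ell$, and we fix identifications accordingly.

Let $\delta\le\alpha$, let $N$ be a board, and let $Z$ be a set of positions of $N$ with labels $>\delta$. For $\ell=0,1$, obtain $M^\ell$ from $N$ by giving each $z\in Z$ a new bundle $b^\ell_z$, a copy of $B^\ell_\delta$. A family $\bar f=\langle f_z\mid z\in Z\rangle$ of members of $\cF$ determines a partial isomorphism $F_{\bar f}$ from $M^0$ to $M^1$. It is the identity on $N$, sends $b^0_z$ to $b^1_z$, and acts as $f_z$ on the points of $b^0_z$. For $x,y\in\dom f_z$, it identifies what lies below $(x,y)$ with what lies below $(f_z(x),f_z(y))$.

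\begin{claim}\label{agree}
In this situation:
\begin{enumerate}[label=(\alph*)]
\item every $F_{\bar f}$ preserves the formulas of depth $\le\delta$;
\item if no member of $Z$ lies below another, and each owns $\nu$ copies of $B^0_\delta$ in $N$, then the inclusion $N\subseteq M^1$ preserves the formulas of depth $\le\delta$.
\end{enumerate}
\end{claim}

\Proof First, (a) implies (b). Let $\bar a$ be a tuple from $N$ of length $<\nu$. Each $z\in Z$ owns $\nu$ copies of $B^0_\delta$ that avoid $\bar a$, and adding one more does not change their number. So there is an isomorphism $N\to M^0$ fixing $\bar a$. Now apply (a) with every $f_z$ empty.

We prove (a) by induction on $\delta$, for all $N$ and $Z$. For fixed $\delta$ we use induction on formulas, for all $\bar f$ at once. Only a formula $\exists\bar y\,\chi(\bar x,\bar y)$ needs attention, where the tuples now have any length $<\nu$. Write $F=F_{\bar f}$, and suppose that $M^0\models\chi[\bar a,\bar c]$ with $\bar a$ in $\dom F$. We find a witness for $F(\bar a)$ in $M^1$. The other direction is symmetric.

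\begin{description}
\item[Case 1:] $\bar y$ has fewer than $\mm$ variables.

Each entry of $\bar c$ outside $\dom F$ is a point of some $b^0_z$, or lies below a pair of such points. By Claim~\ref{gadget}(2), we can extend each $f_z$ to some $f'_z\in\cF$ so that $\bar c$ is in the domain of $F_{\bar f'}\supseteq F$. Apply the induction hypothesis for $\chi$.

\item[Case 2:] $\bar y$ has at least $\mm$ variables.

Then $\chi$ has some depth $\varepsilon<\delta$. Extend each $f_z$ to a permutation $g_z$ of $X$. Call the pair $(x,y)$ of $b^0_z$ and the pair $(g_z(x),g_z(y))$ of $b^1_z$ \emph{discordant} if exactly one of them carries a copy of $L_\delta$. Since $f_z$ is a partial isomorphism, nothing below a discordant pair is in the domain or range of $F$.

Obtain $\widehat M^\ell$ from $M^\ell$ by giving a new bundle $B^1_\varepsilon$ to every copy of $L_\delta$ that hangs at a discordant pair. By (b) for $\varepsilon$, both inclusions $M^\ell\subseteq\widehat M^\ell$ preserve $\chi$.

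Each modified copy of $L_\delta$ has become a copy of $W_{\delta,\varepsilon}$. So in both $\widehat M^0$ and $\widehat M^1$, what hangs at a discordant pair is exactly $\nu$ copies of $W_{\delta,\varepsilon'}$ for each $\varepsilon'<\delta$. Hence there is an isomorphism $h:\widehat M^0\to\widehat M^1$ that extends $F$ and acts as $g_z$ on the points of $b^0_z$.

At each pair, fewer than $\nu$ copies of $W_{\delta,\varepsilon}$ meet $\bar c$. We may therefore choose $h$ so that every modified copy in $\widehat M^1$ is the image of a copy avoiding $\bar c$. Then $h(\bar c)$ lies in $M^1$. Passing from $M^0$ to $\widehat M^0$, then along $h$, and then down to $M^1$, we get $M^1\models\chi[F(\bar a),h(\bar c)]$.
\end{description}
\done{Claim~\ref{agree}}

We can now finish the proof of Theorem~\ref{lower}. Given a set of sentences of depth $\le\alpha$, choose $\nu$ larger than the number of variables occurring in them. Let $N$ consist of $P\cup Q$ and a top position $L_{\alpha+1}$. Let $M$ be $N$ with one more bundle $B^1_\alpha$ at that position, which thereby becomes $W_{\alpha+1,\alpha}$. Then $M\in\cK$ and $N\notin\cK$. By Claim~\ref{agree}(b), $M$ and $N$ agree on all the given sentences. This proves (A) and (B).

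For (C), enlarge $Q$ to size $\kappa^+$ in any member of $\cK$. The result is not in $\cK$. It is $\LL_{\infty,\kappa}$-equivalent to the original, by the back-and-forth system of maps that are the identity off $Q$ and are injections of size $<\kappa$ on $Q$.
\done{Theorem~\ref{lower}}

\section{Around other logics for a.e.c.'s}

Leung~\cite{Le} considers classes with all models of size $\ge\kappa$. The conjunctions in his game sentence have length $\kappa+I_2$, where $I_2\le2^\kappa$ is the number of isomorphism types of small pairs $A\prec B$. Section~2 shortens his game from $\omega\cdot\omega$ to $\omega$, since $\cK$ is axiomatized by
\[ \forall\bar z_0\exists\bar x_0\forall\bar z_1\exists\bar x_1\cdots\bigwedge_{n<\omega}[\bar z_n\subseteq\bar x_n\wedge\sigma(\bar x_n,\bar x_{n+1})]. \]
This sentence holds in $\cK$ by the LST and coherence axioms. Conversely, by induction on $\gamma$, every move made by a winning strategy satisfies $\theta_\gamma$, so the sentence implies $\psi_{\theta_\rho}$. As in~\cite{Le}, $\sigma$ can be written with $I_2$ disjuncts by quantifying over re-enumerations. In the countable case the game can be removed altogether.

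\begin{claim}\label{few}
If $\kappa=\aleph_0$ and $I_2\le\aleph_0$, then $\cK$ is axiomatized by a sentence of $\LL_{\omega_1,\omega_1}(\tau)$.
\end{claim}

\Proof View a countable pair $A\prec B$ as $B$ with a predicate $R$ for $A$. Let $\eta$ be the disjunction of the Scott sentences of these pairs. Obtain $\theta(\bar x)$ from $\eta$ by replacing $R(y)$ with $\bigvee_iy=x_i$.

Let $A$ be a countable subset of a structure $M$. By the L\"owenheim--Skolem theorem for $\LL_{\omega_1,\omega}$, there is a club of countable $C\subseteq M$ such that $(C,A)$ and $(M,A)$ agree on $\eta$. If $A\prec M$, then $A\prec C$ on a club, and this gives (T1). If $A\subseteq B$ both satisfy $\theta$ in $M$, then $A\prec C$ and $B\prec C$ for some $C$, and coherence gives (T2). Apply Claim~\ref{test}.
\done{Claim~\ref{few}}

It is stated in~\cite[Section 4]{SV} that the sentence built there belongs to Shelah's logic $L^1_\mu$. This cannot hold for every a.e.c. The linear orders that are not well ordered form an a.e.c. under $\subseteq$, with LST number $\aleph_0$ (the author recalls this example from~\cite{Ku}). But $L^1_\mu$ extends first-order logic, is closed under Boolean operations, and does not define well-order~\cite{Sh797}.

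Closure under unions of $\omega$-chains is essential in Theorem~\ref{upper}. Take boards with $\mm=1$, omit $P$, $Q$ and the labels, and require instead that there be no infinite sequence of positions each below the previous one. This requirement is preserved by $\aleph_1$-directed unions. The proof of Claim~\ref{isaec}, with well-founded induction in place of induction on labels, shows that the resulting class is an $\aleph_1$-a.e.c. in the sense of~\cite{BGLRV}. Claim~\ref{agree} now applies to every ordinal $\delta$. So no set of sentences of $\LL_{\infty,\infty}$ axiomatizes this class.

The least logic $\LL_{\lambda,\mu}$ and the least bound on quantifier rank are thus known for every $\kappa$. Three finer questions are not settled here:
\begin{itemize}
\item Can the game quantifier always be removed while keeping Leung's length $\kappa+I_2$? Theorem~\ref{upper} does this when $I_2=2^\kappa$, and Claim~\ref{few} does it when $\kappa+I_2=\aleph_0$.
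\item For $\cf(\kappa)=\omega$, can long depth two be lowered to one? By Theorem~\ref{lower}(C) it cannot be lowered to zero.
\item What long depth is needed when $\kappa$ is singular of uncountable cofinality?
\end{itemize}

\end{document}
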